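\documentclass[11pt,reqno]{amsproc}

\title[]{A short proof of the boundary H\"older estimate for critical SQG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\LD}{\Lambda_D}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}
\begin{abstract}
Constantin and Ignatova showed that an interior Lipschitz solution of critical SQG in a bounded domain of $\Rr^d$ is H\"older continuous up to the boundary, with any exponent $\alpha<1-\frac dp$, as long as its quotient by the first Dirichlet eigenfunction stays bounded in $L^p$. We give a short proof, by integrating the whole space Poisson extension of the solution along characteristics. The proof also yields the endpoint $\alpha=1-\frac dp$.
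\end{abstract}

\maketitle

\section{Introduction}
The surface quasigeostrophic (SQG) equation describes the transport of temperature on the boundary of a rapidly rotating stratified fluid, and it serves as a two dimensional analogue of the three dimensional Euler equations (\cite{cmt}). With critical dissipation and without boundaries its solutions are globally regular (\cite{caf}, \cite{knv}, \cite{cv}; see \cite{cas} for a recent short proof on the torus).

In a bounded smooth domain $\Omega\subset\Rr^d$ the critical equation reads
\be
\pa_t\theta+u\cdot\na\theta+\LD\theta=0,\qquad u=\na^\perp\LD^{-1}\theta.
\label{sqg}
\ee
We write $\LD$ for the square root of the Dirichlet Laplacian, and $\na^\perp=J\na$, where the constant matrix $J$ is antisymmetric and invertible. Let $d(x)=\operatorname{dist}(x,\pa\Omega)$. The a priori estimates of \cite{sqgb} and the construction of \cite{ig} provide global solutions for which $\|\theta(t)\|_{L^\infty}\le\|\theta_0\|_{L^\infty}$ and
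\be
d(x)|\na\theta(x,t)|\le M:=\Gamma_1\Big[\sup_{y\in\Omega}d(y)|\na\theta_0(y)|+(1+\|\theta_0\|_{L^\infty})^4\Big].
\label{apriori}
\ee
The constant $\Gamma_1$ depends only on $\Omega$, and we may take $\Gamma_1\ge1$. Of this information we retain only
\be
|\theta(x,t)|\le M,\qquad d(x)|\na\theta(x,t)|\le M,\qquad M\ge1.
\label{M}
\ee

In \cite{ci}, Constantin and Ignatova reduced regularity up to the boundary to a condition on the vanishing of $\theta$. Let $w_1$ be the first Dirichlet eigenfunction, and suppose that
\be
b_1=\frac{\theta}{w_1}\quad\text{obeys}\quad\|b_1(t)\|_{L^p(\Omega)}\le B
\label{B}
\ee
for $0\le t\le T$, with $p>d$. Their main theorem (\cite[Section 7]{ci}) asserts that, for $0<\alpha<1-\frac dp$,
\be
\sup_{0\le t\le T}\ \sup_{x\in\Omega}\ \sup_{|h|\le\frac{d(x)}{32}}\frac{|\theta(x+h,t)-\theta(x,t)|}{|h|^\alpha}\le2\|\theta_0\|_{C^\alpha}+KB(M+1)
\label{cibound}
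\ee
with $K=K(\Omega,p)$, that $u$ is bounded, and that the normal component of $u$ is $O(d(x)^\alpha)$. (They also show that \eqref{B} persists for a short time. That separate result is neither used nor reproved here.) Their proof is a nonlinear maximum principle for localized finite differences. It rests on a C\'ordoba--C\'ordoba inequality with a repulsive boundary term, and on estimates of the failure of translation invariance for the heat kernel, for the Riesz transforms and for $\LD$.

In two dimensions there are also results which do not assume \eqref{B}. Stokols and Vasseur (\cite{sv}) obtained H\"older continuity up to the boundary, with an exponent depending on the data, by De Giorgi's method. Constantin, Ignatova and Q.-H. Nguyen (\cite{cin}) proved global smoothness by flattening the boundary, reflecting, and analyzing a system with variable coefficients in the whole plane. These proofs are considerably longer, and they aim at bounds of a different form than \eqref{cibound}.

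In this paper we give a short proof of the theorem of \cite{ci}, in all dimensions and including the statements about $u$. Theorem \ref{main} gives
\[
[\theta(t)]_\alpha\le2^\alpha[\theta_0]_\alpha+KBM,\qquad0<\alpha\le\beta:=1-\frac dp,
\]
where $[\,\cdot\,]_\alpha$ is the H\"older seminorm on all of $\Omega$ and $K=K(\Omega,p)$. This contains \eqref{cibound} and adds the endpoint exponent.

The proof consists of three observations. First, pulling $w_1$ out of the Riesz transform gives
\[
u=v+w_1\na^\perp\varphi,\qquad u\cdot\na\theta=\operatorname{div}\big(\theta v-\varphi\na^\perp(w_1\theta)\big),
\]
where $v$ and $\varphi$ are weakly singular integrals of $b_1$, and hence belong to $C^\beta$. By \eqref{M}, the factors $\theta$ and $\na^\perp(w_1\theta)$ are bounded. Second, replacing $\LD$ by the whole space operator $\Lambda=\sqrt{-\Delta}$ costs a factor $d(x)^{-1}$, and \eqref{B} pays for it. We may therefore extend $\theta$ by zero and use the ordinary Poisson kernel $P_z$. Third, as a consequence, $\Theta=P_z*\theta$ solves the transport equation
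\[
(\pa_t-\pa_z+v\cdot\na_x)\Theta=O(BMz^{\beta-1}),
\]
which we integrate along characteristics. The only input beyond textbook facts is the classical Gaussian upper bound for the heat kernel and two of its derivatives. We need no lower bounds for the heat kernel or for the dissipation, no translation estimates, no change of variables, and no $L^p$ or Schauder theory of Riesz transforms.

The ingredients have precedents. The quotient $b_1$, the use of heat kernel representations, and the splitting which produces the logarithm in Proposition \ref{ubound} are taken from \cite{ci}. That commuting a singular integral with a Lipschitz function gains a derivative is Calder\'on's principle (\cite{cal}), of which we need only an elementary H\"older version. Commutators of $\LD$ with multipliers were applied to SQG in \cite{cn}. The comparison of the kernels of $\LD$ and $\Lambda$ is familiar in probability (see \cite[Section 7]{ksv}). Following the flow of the drift is a device of \cite{caf} and \cite{sil}. Freezing a H\"older drift along Peano trajectories, and switching trajectories at a time scale set by their separation, is used for Schauder estimates in \cite{cmp}. Our contribution is the reduction of the boundary problem to this linear argument in the whole space.

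Section \ref{prel} collects notation and kernel bounds. In Section \ref{riesz} we decompose and estimate the velocity. Section \ref{comm} derives the transport equation for $\Theta$, and the theorem is stated and proved in Section \ref{holder}.

\section{Preliminaries}\label{prel}
Throughout, $\Omega\subset\Rr^d$, $d\ge2$, is bounded, open and connected, with smooth boundary and unit normal $\nu$. We fix $d<p<\infty$ and put $\beta=1-\frac dp$. Constants $c,C$ depend only on $\Omega$, $p$ and the fixed matrix $J$. We write
\[
[f]_\alpha=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha},\qquad\|f\|_{C^\alpha}=\|f\|_{L^\infty}+[f]_\alpha.
\]
The eigenfunction $w_1$ is smooth in $\Ob$, and $c\,d(x)\le w_1(x)\le C\,d(x)$. In particular, a function $f\in C(\Ob)$ with $f/w_1\in L^p(\Omega)$ vanishes on $\pa\Omega$.

By a solution of \eqref{sqg} we mean a weakly continuous map $\theta:[0,T]\to L^2(\Omega)$, with $\theta(0)=\theta_0$, such that
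\be
\frac d{dt}\int_\Omega\theta\zeta\,dy+\int_\Omega\theta\LD\zeta\,dy=\int_\Omega\theta u\cdot\na\zeta\,dy
\label{weak}
\ee
holds in the sense of distributions in time, for every $\zeta\in C_0^\infty(\Omega)$.

The kernel $H_D(x,y,t)$ of the Dirichlet heat semigroup $e^{t\Delta}$ is nonnegative and symmetric, vanishes for $x\in\pa\Omega$, and obeys
\be
|\na_x^kH_D(x,y,t)|\le Ct^{-\frac{d+k}2}e^{-c\frac{|x-y|^2}t},\qquad k=0,1,2,\quad x,y\in\Ob,\quad t>0.
\label{hb}
\ee
For $t\le1$ this is \cite[Chapter IV, Theorem 16.3]{lsu}. For $t\ge1$ the left side decays exponentially, by the eigenfunction expansion. Integration in time gives
\be
\int_0^\infty t^{-\frac12}|\na_x^kH_D(x,y,t)|\,dt\le C|x-y|^{1-d-k},\qquad k=0,1,2.
\label{gb}
\ee
The same bounds therefore hold for $\na_x^kG$, where $G(x,y)=\pi^{-\frac12}\int_0^\infty t^{-\frac12}H_D(x,y,t)\,dt$ is the kernel of $\LD^{-1}$. Since $\|\na g\|_{L^2}=\|\LD g\|_{L^2}$ on $H_0^1(\Omega)$, the spectral theorem shows that, for $f\in L^2(\Omega)$,
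\be
Rf:=\na^\perp\LD^{-1}f=\lim_{\epsilon\to0}\pi^{-\frac12}\int_\epsilon^\infty t^{-\frac12}\na^\perp e^{t\Delta}f\,dt\quad\text{in }L^2(\Omega).
\label{R}
\ee

For $f\in L^p(\Omega)$, extended by zero, and for all $x\in\Rr^d$ and $r>0$, H\"older's inequality gives
\be
\int_{|x-y|\le r}\frac{|f(y)|}{|x-y|^{d-1}}\,dy+r\int_{|x-y|\ge r}\frac{|f(y)|}{|x-y|^d}\,dy\le Cr^\beta\|f\|_{L^p}.
\label{hol}
\ee
This implies the usual potential estimate of Morrey.

\begin{lemma}\label{morrey}
Let $|A(x,y)|\le C|x-y|^{1-d}$ and $|\na_xA(x,y)|\le C|x-y|^{-d}$ for $x\in\Ob$, $y\in\Omega$, $x\ne y$. Then $g(x)=\int_\Omega A(x,y)f(y)\,dy$ obeys $\|g\|_{C^\beta(\Ob)}\le C\|f\|_{L^p}$.
\end{lemma}

\begin{proof}
The supremum is bounded by \eqref{hol} with $r=\operatorname{diam}\Omega$. Join $x,x'\in\Ob$ by a path in $\Ob$ of length $r\le C|x-x'|$. Where $|x-y|\ge2r$ we have $|A(x,y)-A(x',y)|\le Cr|x-y|^{-d}$. Where $|x-y|\le2r$ we have $|x'-y|\le3r$, and we bound the two kernels separately. By \eqref{hol}, $|g(x)-g(x')|\le Cr^\beta\|f\|_{L^p}$.
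\end{proof}

Finally, the Poisson kernel $P_z(x)=c_dz(z^2+|x|^2)^{-\frac{d+1}2}$ of $\Rr^d$ has integral one, and it satisfies $\pa_zP_z=-\Lambda P_z$ and $P_z*P_{z'}=P_{z+z'}$. The explicit formula shows that
\be
P_z(x)\le\frac C{(z+|x|)^d},\qquad|\na^kP_z|\le Cz^{-k}P_z\quad(k=1,2),\qquad\int_{\Rr^d}|x|^\beta P_z(x)\,dx\le Cz^\beta.
\label{pb}
\ee

\section{Bounds for the velocity}\label{riesz}
Time plays no role in this section. We are given $\theta=w_1b_1$ with $b_1\in L^p(\Omega)$, and $u=R\theta$.

\begin{prop}\label{decomp}
Let $\varphi=\LD^{-1}b_1$. Then
\be
u=v+w_1\na^\perp\varphi,\qquad\|v\|_{C^\beta(\Ob)}+\|\varphi\|_{C^\beta(\Ob)}\le C\|b_1\|_{L^p}.
\label{dec}
\ee
On $\pa\Omega$, the function $\varphi$ vanishes and $v$ is a multiple of $J\nu$.
\end{prop}

\begin{proof}
Let $v=R(w_1b_1)-w_1Rb_1$. By \eqref{R}, \eqref{gb} and dominated convergence,
\be
v(x)=\int_\Omega(w_1(y)-w_1(x))\na_x^\perp G(x,y)\,b_1(y)\,dy,\qquad\varphi(x)=\int_\Omega G(x,y)b_1(y)\,dy.
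\label{vphi}
\ee
Because $w_1$ is Lipschitz, both kernels satisfy the assumptions of Lemma \ref{morrey}. The function $G(\cdot,y)$ vanishes on $\pa\Omega$, so its gradient there is a multiple of $\nu$.
\end{proof}

The H\"older estimate for $\theta$ uses nothing else about $u$. The rest of this section serves only for the two statements about the velocity in Theorem \ref{main}.

\begin{lemma}\label{pointwise}
Let $f\in L^p(\Omega)$ be locally Lipschitz in $\Omega$, let $x\in\Omega$ and let $r=\frac{d(x)}2$. Then
\be
|Rf(x)|\le C|f(x)|+C\int_{|x-y|\le r}\frac{|f(y)-f(x)|}{|x-y|^d}\,dy+C\int_{|x-y|\ge r}\frac{|f(y)|}{|x-y|^d}\,dy.
\label{rf}
\ee
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(B_r(x))$ with $0\le\chi\le1$, $\chi=1$ on $B_{r/2}(x)$ and $|\Delta\chi|\le Cr^{-2}$. In \eqref{R} we write $f=(f-f(x)\chi)+f(x)\chi$. By \eqref{gb}, the first part contributes at most the right side of \eqref{rf}. For the second part we apply \eqref{hb} in the identity $e^{t\Delta}\chi=\chi+\int_0^te^{s\Delta}\Delta\chi\,ds$, and also directly. This gives
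\[
|\na e^{t\Delta}\chi(x)|\le C\min\big(t^{\frac12}r^{-2},\,r^dt^{-\frac{d+1}2}\big),\qquad\text{so}\qquad\int_0^\infty t^{-\frac12}|\na e^{t\Delta}\chi(x)|\,dt\le C.
\]
The same splitting shows that $\na e^{t\Delta}f$ is bounded on compact subsets of $\Omega$, uniformly in $t$. Hence \eqref{R} converges locally uniformly, and \eqref{rf} holds at every point.
\end{proof}

\begin{prop}\label{ubound}
If $\theta\not\equiv0$ obeys \eqref{M}, then, with $C_1,C_2$ depending only on $\Omega$ and $p$,
\be
\|u\|_{L^\infty}\le C_1M+C_2\|\theta\|_{L^\infty}\log\|b_1\|_{L^p}.
\label{ub}
\ee
\end{prop}

\begin{proof}
Let $s=\|b_1\|_{L^p}/M$ and $\delta=s^{-1/\beta}$, and take $f=\theta$ in \eqref{rf}. The first two terms are at most $CM$. In the third term $d(y)\le3|x-y|$, so $|\theta(y)|\le C|x-y||b_1(y)|$. By \eqref{hol}, the region $|x-y|\le\delta$ contributes at most $C\delta^\beta\|b_1\|_{L^p}=CM$. The remaining region contributes at most $C\|\theta\|_{L^\infty}\log_+(\operatorname{diam}\Omega/\delta)$. Thus
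\[
\|u\|_{L^\infty}\le CM+C_2\|\theta\|_{L^\infty}\log_+s.
\]
If $s<1$, averaging over $B_{sr}(x)$ gives $|\theta(x)|\le Ms+Cr(sr)^{-\frac dp}\|b_1\|_{L^p}\le CMs^\beta$, and so $\|\theta\|_{L^\infty}|\log s|\le CM$. In all cases we may therefore replace $\log_+s$ by $\log s$, at the price of enlarging the first constant. Finally, $s\le\|b_1\|_{L^p}$.
\end{proof}

\begin{prop}\label{normal}
Let $\theta\in C^\alpha(\Ob)$, $0<\alpha<1$, be locally Lipschitz in $\Omega$. Let $N$ be a Lipschitz vector field such that $N^\perp=JN$ is tangent to $\pa\Omega$, for instance an extension of $\nu$. Then
\be
|u(x)\cdot N(x)|\le C\Big(d(x)^\beta\|b_1\|_{L^p}+\frac1\alpha d(x)^\alpha[\theta]_\alpha\Big)\|N\|_{L^\infty}+Cd(x)\|b_1\|_{L^p}\|\na N\|_{L^\infty}
\label{un}
\ee
for all $x\in\Omega$. The last term can be omitted if $d(x)\le\ell_0:=(\|N\|_{L^\infty}/\|\na N\|_{L^\infty})^{p/d}$.
\end{prop}

\begin{proof}
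Since $\theta$ vanishes on $\pa\Omega$, we have $|\theta(y)|\le[\theta]_\alpha d(y)^\alpha$. For $|x-y|\le\frac{d(x)}2$ it follows that
\[
w_1(x)|b_1(y)-b_1(x)|\le|\theta(y)-\theta(x)|+|w_1(x)-w_1(y)||b_1(y)|\le C[\theta]_\alpha|x-y|^\alpha.
\]
Hence \eqref{rf} with $f=b_1$, together with \eqref{hol}, yields
\[
|u(x)-v(x)|=w_1(x)|Rb_1(x)|\le\frac C\alpha d(x)^\alpha[\theta]_\alpha+Cd(x)^\beta\|b_1\|_{L^p}.
\]
At a boundary point $x_0$ nearest to $x$ we have $J\nu\cdot N=-\nu\cdot JN=0$, so $v(x_0)\cdot N(x_0)=0$. Therefore
\[
|v(x)\cdot N(x)|\le|v(x)-v(x_0)||N(x)|+|v(x_0)||N(x)-N(x_0)|,
\]
and \eqref{un} follows from \eqref{dec}. For $d(x)\le\ell_0$ we have $d(x)\|\na N\|_{L^\infty}\le d(x)^\beta\|N\|_{L^\infty}$.
\end{proof}

\begin{rem}\label{ell}
The corresponding bound in \cite{ci} is stated for $d(x)\le\ell_0$, with $d(x)^{1+\beta}$ in place of $d(x)$ in the last term. It follows from the last assertion of Proposition \ref{normal}. The field $N$ must be regarded there as fixed along with the domain, because that bound cannot hold with both $C$ and $\ell_0$ independent of $N$. Indeed, let $\theta=w_1$, $x_0\in\pa\Omega$, $\tau=J\nu(x_0)$ and
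\[
N=\epsilon\na\Big(\sin\frac{w_1(x)}\epsilon\,\sin\frac{(x-x_0)\cdot\tau}\epsilon\Big).
\]
Then $|N|\le C$ and $|\na N|\le C\epsilon^{-1}$, and $N=\tau$ at the point near $x_0$ on the inner normal where $w_1=\frac{\pi\epsilon}2$. As $\epsilon\to0$, a uniform bound would force $u(x_0)\cdot\tau=0$. But $u$ is a positive multiple of $\na^\perp w_1$, and $\na w_1(x_0)\ne0$.
\end{rem}

\section{Commutators with the Poisson kernel}\label{comm}
Let $C_b^\infty$ denote the smooth functions on $\Rr^d$ which are bounded together with all their derivatives. For $\zeta\in C_b^\infty$ and $y\in\Omega$ we set
\be
\LD\zeta(y)=\frac1{2\sqrt\pi}\int_0^\infty t^{-\frac32}\Big(\zeta(y)-\int_\Omega H_D(x,y,t)\zeta(x)\,dx\Big)dt.
\label{rep}
\ee
On $C_0^\infty(\Omega)$ this agrees with the spectral definition. The same formula, with $\Omega$ replaced by $\Rr^d$ and $H_D$ by the Gaussian $H(x-y,t)=(4\pi t)^{-\frac d2}e^{-\frac{|x-y|^2}{4t}}$, gives
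\be
\Lambda\zeta(y)=c\int_{\Rr^d}\frac{2\zeta(y)-\zeta(y+\xi)-\zeta(y-\xi)}{|\xi|^{d+1}}\,d\xi.
\label{lam}
\ee

\begin{lemma}\label{compare}
For $\zeta\in C_b^\infty$ and $y\in\Omega$ the integral \eqref{rep} converges, and
\be
|(\LD-\Lambda)\zeta(y)|\le\frac C{d(y)}\big(P_{d(y)}*|\zeta|\big)(y).
\label{diff}
\ee
\end{lemma}

\begin{proof}
Let $W(x,t)=H(x-y,t)-H_D(x,y,t)$, with $H_D=0$ for $x\notin\Omega$. In $\Omega$, the function $W$ solves the heat equation with zero initial data and boundary values $H(x-y,t)$. Moreover $W\le H(x-y,t)$ everywhere. Put $r=\max(|x-y|,d(y))$. By the maximum principle,
\[
0\le W(x,t)\le\sup_{s\le t,\ |\xi|\ge r}H(\xi,s)\le Cr^{-d}\min(1,tr^{-2}).
\]
Consequently $\int_0^\infty t^{-\frac32}W(x,t)\,dt\le Cr^{-d-1}\le Cd(y)^{-1}P_{d(y)}(x-y)$. We multiply by $|\zeta(x)|$ and integrate in $x$.
\end{proof}

From now on $\theta$ is a solution of \eqref{sqg} obeying \eqref{M} and \eqref{B} on $[0,T]$. By \eqref{M}, the function
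\be
m=w_1\theta\quad\text{obeys}\quad|\na m|\le CM,\qquad m_{|\pa\Omega}=0.
\label{m}
\ee
The weak continuity of $\theta$ and the uniform bounds imply that $b_1$ and $\na m$ are weakly continuous in time with values in $L^p(\Omega)$. By equicontinuity in $x$ and \eqref{vphi}, $\theta$ is continuous on $\Omega\times[0,T]$, and $v,\varphi$ are continuous on $\Ob\times[0,T]$.

We check next that test functions need not vanish at the boundary.

\begin{lemma}\label{test}
Let $Q=\theta v-\varphi\na^\perp m$. For every $\zeta\in C_b^\infty$,
\be
\frac d{dt}\int_\Omega\theta\zeta\,dy+\int_\Omega\theta\LD\zeta\,dy=\int_\Omega Q\cdot\na\zeta\,dy.
\label{weakq}
\ee
\end{lemma}

\begin{proof}
By \eqref{dec}, $\theta u=Q+\na^\perp(m\varphi)$. The last field is divergence free, so for $\zeta\in C_0^\infty(\Omega)$ the identity is \eqref{weak}. For general $\zeta$ we apply it to $\eta_\epsilon\zeta$, where $\eta_\epsilon=\eta(w_1/\epsilon)$ in $\Omega$ and $\eta_\epsilon=0$ outside, with $\eta$ smooth, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. Then $|\na^k\eta_\epsilon(y)|\le Cd(y)^{-k}$ for $k\le2$. Since $|\varphi(y)|\le CBd(y)^\beta$,
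\[
|Q||\na\eta_\epsilon|\le CB\big(|b_1|+Md(y)^{\beta-1}\big)\mathbf 1_{\{w_1\le2\epsilon\}},
\]
which tends to zero in $L^1(\Omega\times(0,T))$.

For $\eta_\epsilon\zeta$, the numerator in \eqref{lam} is bounded by $C_\zeta\min(1,|\xi|^2d(y)^{-2})$. With \eqref{diff} this gives $|\LD(\eta_\epsilon\zeta)(y)|\le C_\zeta d(y)^{-1}$, and thus $|\theta\LD(\eta_\epsilon\zeta)|\le C_\zeta|b_1|$. For fixed $y$ and small $\epsilon$, \eqref{rep} and \eqref{hb} give
\[
|\LD(\eta_\epsilon\zeta)(y)-\LD\zeta(y)|\le C_\zeta\int_{\{x\in\Omega:\,w_1(x)\le2\epsilon\}}|x-y|^{-d-1}dx\to0.
\]
We conclude by dominated convergence.
\end{proof}

We extend $\varphi$ and each component of $v$ to $\Rr^d$ by the formula $g(x,t)=\inf_{y\in\Omega}(g(y,t)+CB|x-y|^\beta)$, with $C$ from \eqref{dec}. The extensions are continuous in $(x,t)$, and on $\Rr^d$
\be
[v(t)]_\beta+[\varphi(t)]_\beta\le C_0B,\qquad C_0=C_0(\Omega,p).
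\label{ext}
\ee
For $x\in\Rr^d$ and $z>0$ let
\[
\Theta(x,z,t)=\int_\Omega P_z(x-y)\theta(y,t)\,dy.
\]

\begin{prop}\label{transport}
The function $\Theta$ is $C^1$. For $a\in\Rr^d$, the quantity
\[
E_a(x,z,t)=\big(\pa_t-\pa_z+v(a,t)\cdot\na_x\big)\Theta(x,z,t)
\]
obeys
\be
|E_a|+z|\na_xE_a|\le CBMz^{\beta-1}\qquad\text{for }|x-a|\le2z.
\label{eb}
\ee
\end{prop}

\begin{proof}
We take $\zeta(y)=P_z(x-y)$ in \eqref{weakq}. The integrals $\int Q\cdot\na\zeta$ and $\int b_1w_1\LD\zeta$ are continuous in $(x,z,t)$, so $\Theta$ is $C^1$. We have
\[
-\pa_z\Theta=\int_\Omega\theta\Lambda\zeta\,dy,\qquad\na_x\Theta=-\int_\Omega\theta\na\zeta\,dy,\qquad\int_\Omega\na^\perp m\cdot\na\zeta\,dy=0,
\]
the last identity because of \eqref{m}. Therefore
\be
E_a=\int_\Omega\Big[(v-v(a))\theta-(\varphi-\varphi(a))\na^\perp m\Big]\cdot\na\zeta\,dy-\int_\Omega\theta\,(\LD-\Lambda)\zeta\,dy.
\label{ea}
\ee
By \eqref{M}, \eqref{m} and \eqref{ext}, the square bracket is bounded by $CBM|y-a|^\beta$. In the second integral we use \eqref{diff}, $|\theta(y)|\le Cd(y)|b_1(y)|$ and $P_{d(y)}*P_z=P_{z+d(y)}$. Differentiating \eqref{ea} in $x$ only replaces $\zeta$ by $\na_x\zeta$. Thus, by \eqref{pb},
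\begin{align*}
|E_a|+z|\na_xE_a|&\le\frac{CBM}z\int_{\Rr^d}|y-a|^\beta P_z(x-y)\,dy+C\int_\Omega|b_1(y)|P_{z+d(y)}(x-y)\,dy\\
&\le\frac{CBM}z\big(z^\beta+|x-a|^\beta\big)+C\int_\Omega\frac{|b_1(y)|}{(z+|x-y|)^d}\,dy.
\end{align*}
The last integral is at most $CBz^{\beta-1}$, by \eqref{hol} with $r=z$.
\end{proof}

\section{SQG: H\"older bounds up to the boundary}\label{holder}

\begin{thm}\label{main}
Let $d<p<\infty$, and let $\theta$ be a solution of \eqref{sqg} which obeys \eqref{M} and \eqref{B} on $[0,T]$. Let $0<\alpha\le1-\frac dp$ and $\theta_0\in C^\alpha(\Ob)$. Then
\be
\sup_{0\le t\le T}[\theta(t)]_\alpha\le2^\alpha[\theta_0]_\alpha+KBM,
\label{mainb}
\ee
where $K$ depends only on $\Omega$ and $p$. In particular \eqref{cibound} holds. The velocity belongs to $L^\infty(0,T;L^\infty(\Omega))$ and obeys \eqref{ub}. Its normal component obeys \eqref{un}, and so it is $O(d(x)^\alpha)$, uniformly on $[0,T]$.
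\end{thm}

\begin{proof}
Fix $0<t\le T$ and $x\ne x'$ in $\Omega$, and let $\rho=|x-x'|$. We show that
\be
|\theta(x,t)-\theta(x',t)|\le[\theta_0]_\alpha(2\rho)^\alpha+CBM\rho^\beta.
\label{goal}
\ee
This implies \eqref{mainb}, because $\rho^{\beta-\alpha}\le\max(1,\operatorname{diam}\Omega)$. If $C_0B(2\rho)^\beta\ge1$, then \eqref{goal} follows from $|\theta|\le M$. We assume therefore that $C_0B(2\rho)^\beta<1$.

The field $v$ is continuous and grows sublinearly. By Peano's theorem there exist $C^1$ curves $X,Y:[0,t]\to\Rr^d$ with
\[
\dot X(s)=v(X(s),s),\quad X(t)=x,\qquad\dot Y(s)=v(Y(s),s),\quad Y(t)=x'.
\]
It does not matter whether they are unique, or whether they stay in $\Omega$. Let $\sigma=\max(t-\rho,0)$. As long as $|X-Y|\le2\rho$, \eqref{ext} gives $|\dot X-\dot Y|<1$. Since $t-\sigma\le\rho$, it follows that
\[
h:=Y(\sigma)-X(\sigma)\quad\text{obeys}\quad|h|\le2\rho.
\]

On $[\sigma,t]$ we follow each curve separately. We have
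\[
\frac d{ds}\Theta(X(s),t-s,s)=E_{X(s)}(X(s),t-s,s).
\]
Moreover $\Theta(X(s),t-s,s)\to\theta(x,t)$ as $s\to t$, because $\theta$ is bounded, and continuous at $(x,t)$. The same is true for $Y$ and $x'$. By \eqref{eb},
\be
\begin{aligned}
|\theta(x,t)-\Theta(X(\sigma),t-\sigma,\sigma)|&+|\theta(x',t)-\Theta(X(\sigma)+h,t-\sigma,\sigma)|\\
&\le CBM\int_0^\rho z^{\beta-1}dz\le CBM\rho^\beta.
\end{aligned}
\label{late}
\ee

On $[0,\sigma]$ we move both points with the velocity of $X$. Let
\[
g(s)=\Theta(X(s)+h,t-s,s)-\Theta(X(s),t-s,s).
\]
For $0<s<\sigma$ we have $|h|\le2\rho\le2(t-s)$, so the gradient bound in \eqref{eb} gives
\[
|g'(s)|=\big|E_{X(s)}(X(s)+h,t-s,s)-E_{X(s)}(X(s),t-s,s)\big|\le CBM\rho\,(t-s)^{\beta-2}.
\]
Hence
\be
|g(\sigma)-g(0)|\le CBM\rho\int_\rho^\infty z^{\beta-2}dz\le CBM\rho^\beta.
\label{early}
\ee

Finally, $\theta_0$ vanishes on $\pa\Omega$ by \eqref{B}, so its extension by zero has the same H\"older seminorm. Convolution with $P_t$ does not increase this seminorm, and so $|g(0)|\le[\theta_0]_\alpha(2\rho)^\alpha$. Adding \eqref{late} and \eqref{early} we obtain \eqref{goal}.

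The statements about $u$ follow from Propositions \ref{ubound} and \ref{normal}, applied at each time, and from \eqref{mainb}.
\end{proof}

\begin{rem}
If \eqref{B} holds with $p=\infty$, the theorem applies with every finite $p>d$. It then gives every exponent $\alpha<1$, with a constant depending on $\alpha$. As in \cite{ci}, no Lipschitz bound is claimed. In the opposite direction, Hardy's inequality $\|b_1\|_{L^p}\le C\|\na\theta\|_{L^p}$ shows that \eqref{B} is necessary for $\theta$ to remain bounded in $W_0^{1,p}(\Omega)$.
\end{rem}

\end{document}
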